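\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title{Number fields without integers of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $n\geq 3$ be odd, and let $p$ be its least prime factor. We prove that every
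number field $K$ of degree $n$ is generated by an algebraic integer of index
$O(|\Delta_K|^{(n+n/p-3)/4})$, and that no smaller exponent is admissible. This settles,
for all odd degrees, a problem that goes back to work of Thunder and Wolfskill from 1996.
For cubic fields the optimal exponent is $1/4$, while the previous lower bound was $1/16$.
In prime degree we show that the bound is essentially attained by almost all fields
$\Q((a/b)^{1/p})$ with $ab$ squarefree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $K$ be a number field of degree $n\geq 3$, with ring of integers $\Oo_K$ and
discriminant $\Delta_K$. If $\alpha\in\Oo_K$ generates $K$ and has conjugates
$\alpha^{(1)},\dots,\alpha^{(n)}$, then
\begin{equation}\label{index}
\Delta(\alpha):=\prod_{i\neq j}|\alpha^{(i)}-\alpha^{(j)}|=[\Oo_K:\Z[\alpha]]^2\,|\Delta_K|.
\end{equation}
Hence the smallest discriminant of a monic integer polynomial defining $K$ is governed by the
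minimal index
\[
I(K)=\min\{[\Oo_K:\Z[\alpha]];\ \alpha\in\Oo_K,\ K=\Q(\alpha)\}.
\]
Hall \cite{Hall} proved in 1937 that $I(K)$ is unbounded on cubic fields. A construction
of fields with arbitrarily large minimal index in each degree was recently given by Smith
\cite{Smith}, and we refer to \cite{EG} for the general theory of indices.

Thunder and Wolfskill \cite{TW} studied how large $I(K)$ can be in terms of $\Delta_K$.
Let $p$ be the least prime factor of $n$ and put $m=n/p$, so that no proper subfield of $K$ has
degree larger than $m$. As in \cite{TW}, the geometry of numbers provides an integral generator
with all conjugates $\ll|\Delta_K|^{1/(2(n-m))}$, and therefore
\begin{equation}\label{old}
I(K)\ll|\Delta_K|^{\frac{n(n-1)}{4(n-m)}-\frac12}.
\end{equation}
For even $n$ the exponent is $(n-2)/2$, and they showed that it cannot be lowered.
(We recall a short proof in Section \ref{limit}.) Their work leaves the following question.

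\begin{question}\label{question}
Let $n\geq3$ be odd. What is the smallest $\gamma$ such that $I(K)\ll|\Delta_K|^{\gamma}$ for all
number fields $K$ of degree $n$?
\end{question}

For $n=3$ the exponent in (\ref{old}) is $1/4$, and Kim and Wolske \cite{KW1} used effective
irrationality measures to find infinitely many pure cubic fields with
$I(K)\gg|\Delta_K|^{1/16}$. They also obtained refined upper bounds, and extremal families, for
fields with a quadratic subfield \cite{KW2}. To our knowledge, Question \ref{question} has not
been answered for any odd $n$. Here we answer it for all of them.

\begin{theorem}\label{th1}
Let $n\geq 3$ be odd, let $p$ be its least prime factor, and put
\[
\gamma_n=\frac{n+n/p-3}{4}.
\]
Then $I(K)\ll_n|\Delta_K|^{\gamma_n}$ for every number field $K$ of degree $n$. For each
$\gamma<\gamma_n$, infinitely many number fields $K$ of degree $n$ satisfy
\[
I(K)>|\Delta_K|^{\gamma}.
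\]
\end{theorem}

Thus the exponent in (\ref{old}) is optimal when $n$ is prime, and is never optimal when $n$ is odd
and composite. For instance, in degree $9$ it equals $5/2$, whereas $\gamma_9=9/4$.
In prime degree, a large minimal index turns out to be the rule in a natural family of pure fields.

\begin{theorem}\label{th2}
Let $p$ be an odd prime, and let $\gamma<(p-2)/4$. Among the pairs of positive integers
$a,b\leq T$ with $ab$ squarefree, all but $o(T^2)$ have the property that
$K=\Q((a/b)^{1/p})$ satisfies
\[
I(K)>|\Delta_K|^{\gamma}.
\]
\end{theorem}

To bound $I(K)$ from below one has to show that an index form inequality has no solution of any
size. The Subspace Theorem describes the solutions for a fixed field, but it allows exceptions,
and here the field varies. We therefore consider a bounded number of fields
$\Q(\beta_i(a/b)^{1/p})$ at once, where the $\beta_i$ are fixed and $a/b$ varies, and we show that
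they cannot all contain an integer of small index. If many of these integers have very different
sizes, Roth's method gives a contradiction (Section \ref{different}). If many have comparable
sizes, we eliminate the radical $(a/b)^{1/p}$ from their products and apply the Subspace
Theorem over $\Q$ (Section \ref{comparable}). The results are unconditional, but the proof does not
tell us which of the fields has a large minimal index.

Until Section \ref{limit} the degree $n$ is odd, $p$ is its least prime factor, and $m=n/p$.
Algebraic numbers are taken in $\C$. The constants in $\ll$, $\gg$ and $\asymp$ depend only on $n$
in Section \ref{upper}. Afterwards they may depend on all fixed data, but never on $a$ or $b$.

\section{Bounds from the geometry of numbers}\label{upper}

We improve on (\ref{old}) by translating a small generator by an integer of a subfield, so that
several of its conjugates move close together. Let $\|\omega\|$ denote the largest modulus of a
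conjugate of $\omega$.

\begin{proposition}\label{propupper}
Every number field $K$ of degree $n$ has an integral generator $\alpha$ with
$\Delta(\alpha)\ll|\Delta_K|^{(n+m-1)/2}$.
\end{proposition}

\begin{proof}
Let $\omega_1=1,\omega_2,\dots,\omega_n\in\Oo_K$ be linearly independent and realize the
successive minima of $\Oo_K$ for $\|\cdot\|$. Let $r$ be minimal with
$\Q(\omega_1,\dots,\omega_r)=K$, and put
\[
F=\Q(\omega_1,\dots,\omega_{r-1}),\qquad f=[F:\Q]\leq m,\qquad \lambda=\|\omega_r\|.
\]
Every $\omega\in\Oo_K$ with $\|\omega\|<\lambda$ lies in $F$. In Minkowski space, the projection
onto the orthogonal complement of $F\otimes\R$ is given by
$\omega\mapsto\omega-\operatorname{Tr}_{K/F}(\omega)/[K:F]$. It maps $\Oo_K$ onto a lattice of rank
$n-f$ and covolume $\asymp|\Delta_K/\Delta_F|^{1/2}$. A nonzero vector of this lattice, multiplied by
$[K:F]$, lies in $\Oo_K\setminus F$, and so has length $\gg\lambda$. Minkowski's theorem now gives
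\begin{equation}\label{lambda}
\lambda^{2(n-f)}\ll|\Delta_K/\Delta_F|.
\end{equation}

Let $\rho$ be the last successive minimum of $\Oo_F$. Then $\rho\ll|\Delta_F|^{1/f}$ by
\cite{BSTTTZ}. (This also follows by transference, as a nonzero element of the inverse different
has norm at least $1/|\Delta_F|$ in modulus.) Since $r-1\leq f$, we have
$\|\omega_i\|\leq\min\{\rho,\lambda\}$ for $i<r$.

As $[K:F]$ is odd, every real embedding of $F$ has a real extension to $K$. Hence we can extend
each embedding $\tau$ of $F$ to an embedding $\tilde\tau$ of $K$ in a way that is compatible with
complex conjugation. Then $(\tilde\tau\omega_r)_\tau$ is a point of $F\otimes\R$, and so there is
$x\in\Oo_F$ with
\[
|\tilde\tau(\omega_r-x)|\ll\min\{\rho,\lambda\}\quad\text{for all }\tau;
\]
if $\rho>\lambda$ we simply take $x=0$. In particular $\|x\|\ll\lambda$. Consider
$\alpha=\omega_r-x+\sum_{i<r}c_i\omega_i$. The numbers $\omega_1,\dots,\omega_{r-1},\omega_r-x$
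generate $K$, so the discriminant of $\alpha$ is a nonzero polynomial in the $c_i$ of degree less than
$n^2$. Thus $\alpha$ generates $K$ for suitable integers $0\leq c_i\leq n^2$. All conjugates of
$\alpha$ are $\ll\lambda$, and $f$ of them are $\ll\rho$. Using
$n(n-1)-f(f-1)=(n-f)(n+f-1)$ and (\ref{lambda}), we get
\[
\Delta(\alpha)\ll\lambda^{(n-f)(n+f-1)}\rho^{f(f-1)}
\ll|\Delta_K/\Delta_F|^{(n+f-1)/2}|\Delta_F|^{f-1}\leq|\Delta_K|^{(n+m-1)/2}.\qedhere
\]
\end{proof}

In view of (\ref{index}), this proves the first assertion of Theorem \ref{th1}.

\section{Families of fields: one radical, several twists}\label{families}

Our fields are extensions of degree $p$ of fixed fields of degree $m$. Extensions of this kind were
used by Vaaler and Widmer \cite{VW} to obtain fields whose generators all have large height.

Fix a primitive $p$-th root of unity $\zeta$. We call an algebraic integer $\beta$ \emph{admissible}
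if its minimal polynomial has the form $f(X^p)$ with $\deg f=m$, and if the Galois group of $f(X^p)$
over $\Q(\zeta)$ consists of all $p^mm!$ permutations of the roots that commute with multiplication
by $\zeta$. We call $\beta_1,\dots,\beta_k$ \emph{independent} if they are admissible and the
corresponding splitting fields $\Omega_1,\dots,\Omega_k$ satisfy
\[
\operatorname{Gal}(\Omega_1\cdots\Omega_k/\Q(\zeta))=\prod_{i}\operatorname{Gal}(\Omega_i/\Q(\zeta)).
\]
Such numbers exist for every $k$. Indeed, if $f$ is monic with indeterminate coefficients, then
$f(X^p)$ has a Galois group of order $p^mm!$ over any field of constants containing $\zeta$. By
Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, the coefficients can be specialized to
rational integers so that the group over $\Omega_1\cdots\Omega_{k-1}(\zeta)$ is preserved. If $m=1$, then by
Kummer theory we may take the $p$-th roots of any $k$ distinct primes.

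Let $\Pp$ be the set of pairs $(a,b)$ of positive integers with $ab$ squarefree, and for $C\geq1$ set
\[
\Pp(C)=\{(a,b)\in\Pp;\ 1/C\leq a/b\leq C\}.
\]
For $(a,b)\in\Pp$ and admissible $\beta$ we put
\[
\theta_0=1,\qquad\theta_j=a^{j/p}b^{1-j/p}\quad(1\leq j<p),\qquad K(\beta;a,b)=\Q(\beta\theta_1).
\]

\begin{lemma}\label{basis}
Let $\beta$ be admissible, let $(a,b)\in\Pp$ with $ab>\Delta(\beta)$, and let $K=K(\beta;a,b)$. Then
$K$ has degree $n$, and $|\Delta_K|\asymp(ab)^{n-m}$. Every $\alpha\in\Oo_K$ can be written as
\begin{equation}\label{coord}
\alpha=\sum_{j=0}^{p-1}\theta_jx_j,\qquad c_\beta x_j\in\beta^j\Z[\beta^p],
\end{equation}
where the positive integer $c_\beta$ depends only on $\beta$. The embeddings of $K$ send $\alpha$ to
the numbers $\sum_j\theta_j\nu(x_j)$, where $\nu$ runs over the embeddings of $\Q(\beta)$.
\end{lemma}

\begin{proof}
The field $K$ is obtained from $F=\Q(\beta^p)$ by adjoining a $p$-th root of $\beta^pab^{p-1}$. Put
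$d=\Delta(\beta)=p^n|f(0)|^{p-1}|\disc f|^p$, and let $q$ be a prime that divides $ab$ but not $d$;
there is at least one. At every prime of $F$ above $q$, the number $\beta^pab^{p-1}$ has valuation
$1$ or $p-1$. Hence $[K:F]=p$, all these primes are totally ramified in $K$, and $q^{n-m}$ divides
$\Delta_K$. So $|\Delta_K|\geq(ab/d)^{n-m}$.

The algebraic integers $\theta_j\beta^{j+pl}$ with $0\leq j<p$ and $0\leq l<m$ are rational multiples
of the powers $(\beta\theta_1)^{j+pl}$, and the conjugates of $\beta\theta_1$ are the numbers
$\nu(\beta)\theta_1$. This gives the embeddings. It also shows that these integers span a subgroup of
$\Oo_K$ whose discriminant has modulus $d\prod_j\theta_j^{2m}=d(ab)^{n-m}$. Hence
$|\Delta_K|\leq d(ab)^{n-m}$, and the subgroup has index at most $d^n$. We can take $c_\beta=(d^n)!$.
\end{proof}

From now on we fix $0<\eps\leq1$, and we tacitly assume that $b$ is large. Put
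\[
A=n(n-1)-m(m-1)=(n-m)(n+m-1).
\]
An integral generator $\alpha$ of $K=K(\beta;a,b)$ is called \emph{exceptional} if
\begin{equation}\label{exc}
\Delta(\alpha)\leq b^{A-\eps}.
\end{equation}
The \emph{size} of an algebraic integer $\alpha$ of degree $n$ is
\[
s(\alpha)=\log\max_{i,j}|\alpha^{(i)}-\alpha^{(j)}|.
\]
For $(a,b)\in\Pp(C)$ every integral generator of $K$ satisfies
$\Delta(\alpha)\geq|\Delta_K|\gg b^{2(n-m)}$, and so
\begin{equation}\label{sizelow}
s(\alpha)\geq(\log b)/n.
\end{equation}

\section{Generators of different sizes}\label{different}

The next lemma is proved by Roth's method. As in the work of Wirsing \cite{Wirsing} and of Bombieri
and van der Poorten \cite{BvdP}, the point is that the number of variables need only be logarithmic
in the number of vanishing points. The passage from a discriminant to ratios of differences of
conjugates is the usual one, see \cite{EG}.

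We write $h(\cdot)$ for the absolute logarithmic Weil height, and we use Roth's lemma in the
following form \cite[Lemma 6.3.7]{BG}. Let $P\neq0$ be a polynomial with algebraic coefficients, of
degree at most $d_i\geq1$ in $X_i$ for $1\leq i\leq M$. Let $\mathbf u$ be an algebraic point, and let
$0<\omega\leq1/2$. If $d_{i+1}/d_i\leq\omega$ and $\omega d_ih(u_i)\geq h(P)+4Md_1$ for all $i$, then
some derivative of $P$ of order $(l_1,\dots,l_M)$, with $\sum_il_i/d_i\leq2M\omega^{1/2^{M-1}}$, is
nonzero at $\mathbf u$.

\begin{lemma}\label{roth}
For each positive integer $M$ there is $\Gamma=\Gamma(n,M)\geq2$ with the following property. Let
$\alpha_1,\dots,\alpha_M$ be algebraic integers of degree $n$, all of whose conjugates lie in a field
$\Omega$ with
\begin{equation}\label{degree}
[\Omega:\Q]\leq\tfrac12\exp\bigl(M/(200n^6)\bigr).
\end{equation}
Then the inequalities
\begin{equation}\label{gaps}
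s(\alpha_i)\geq\Gamma\log(2\Delta(\alpha_i))\quad(i\leq M),\qquad
s(\alpha_{i+1})\geq\Gamma s(\alpha_i)\quad(i<M)
\end{equation}
cannot all hold.
\end{lemma}

\begin{proof}
Suppose that they hold for arbitrarily large $\Gamma$. In this proof $o(\cdot)$ refers to
$\Gamma\to\infty$, with $n$ and $M$ fixed.

Let $\alpha',\alpha''$ be two closest conjugates of $\alpha_i$, so that
$|\alpha'-\alpha''|\leq\Delta(\alpha_i)$. There is a conjugate $\alpha'''$ with
$|\alpha'-\alpha'''|\geq e^{s(\alpha_i)}/2$, and by (\ref{gaps}) it differs from $\alpha'$ and $\alpha''$.
Put
\[
u_i=\frac{\alpha'-\alpha'''}{\alpha'-\alpha''},\qquad h_i=h(u_i).
\]
As $u_i$ has degree at most $n^3$, we have $s(\alpha_i)/(2n^3)\leq h_i\leq s(\alpha_i)$. The three
numbers $u_i$, $1/u_i$ and $1/(1-u_i)$ have height $h_i+O(1)$, and they become integral when multiplied
by $\Delta(\alpha_i)$. So the finite places contribute only $o(h_i)$ to their heights.

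For an embedding $\sigma$ of $\Omega$, let $w_{\sigma i}$ be the largest of
\[
\log^+|\sigma u_i|,\qquad\log^+|1/\sigma u_i|,\qquad\log^+|1/(1-\sigma u_i)|,
\]
and accordingly put $\varphi_{\sigma ij}=X^{d_i-j}$, $X^j$ or $(X-1)^j$ for $0\leq j\leq d_i$. Here
$d_i=\lfloor D/h_i\rfloor$ with $D=h_M^2$. At most one of the three logarithms exceeds $\log2$, and
therefore
\begin{equation}\label{weights}
0\leq d_iw_{\sigma i}\leq2n^3D,\qquad
\frac1{[\Omega:\Q]}\sum_\sigma d_iw_{\sigma i}\geq(3-o(1))D.
\end{equation}
Note also that $\sum_id_i=o(D)$, $d_{i+1}/d_i=o(1)$ and $d_ih_i=(1-o(1))D$.

We seek $P\in\Z[X_1,\dots,X_M]$, of degree at most $d_i$ in $X_i$, such that for each $\sigma$ the
expansion of $P$ in the basis $\prod_i\varphi_{\sigma ij_i}(X_i)$ involves only terms with
\[
\sum_ij_iw_{\sigma i}\geq\frac12\sum_id_iw_{\sigma i}-\frac{MD}{10}.
\]
By Hoeffding's inequality and (\ref{weights}), the proportion of tuples $(j_1,\dots,j_M)$ that are
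excluded for a given $\sigma$ is at most $\exp(-M/(200n^6))$. So by (\ref{degree}) we have at least
twice as many unknowns as equations. The equations have integer coefficients of modulus at most
$2^{\sum d_i}$, and Siegel's lemma yields a solution $P\neq0$ with coefficients $e^{o(D)}$. By Roth's
lemma there is a divided derivative $P^*$ of $P$, of order $(l_1,\dots,l_M)$ with
$\sum_il_i/d_i\leq1$, such that $P^*(\mathbf u)\neq0$.

In each of the three cases, the $l$-th divided derivative of $\varphi_{\sigma ij}$ at $\sigma u_i$ has
modulus at most $4^{d_i}\max\{1,|\sigma u_i|\}^{d_i}e^{-(j-l)w_{\sigma i}}$. Hence
\[
\log|\sigma P^*(\mathbf u)|\leq\sum_id_i\log^+|\sigma u_i|-\frac12\sum_id_iw_{\sigma i}
+\frac{MD}{10}+2n^3D+o(D).
\]
At a finite place $v$ we have $\log|P^*(\mathbf u)|_v\leq\sum_id_i\log^+|u_i|_v$. The product formula
and (\ref{weights}) now give
\[
0\leq\Bigl(1-\frac32+\frac1{10}\Bigr)MD+2n^3D+o(D).
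\]
This is impossible, because (\ref{degree}) forces $M\geq6n^3$.
\end{proof}

\section{Generators of comparable size}\label{comparable}

In this section we prove the following proposition.

\begin{proposition}\label{propcomp}
There is an integer $k=k(n,\eps)$ with the following property. Let $\beta_1,\dots,\beta_k$ be
independent, and let $C\geq1$. Then only finitely many $(a,b)\in\Pp(C)$ admit exceptional generators
$\alpha_i$ of $K(\beta_i;a,b)$, for $1\leq i\leq k$, such that
$\max_is(\alpha_i)\leq2\min_is(\alpha_i)$.
\end{proposition}

We need Schmidt's Subspace Theorem \cite[Chapter VI]{Schmidt}: if $\Lambda_1,\dots,\Lambda_N$ are
linearly independent linear forms in $N$ variables with complex algebraic coefficients, and if
$\delta'>0$, then the nonzero $\mathbf z\in\Z^N$ with
$\prod_l|\Lambda_l(\mathbf z)|<(\max_l|z_l|)^{-\delta'}$ lie in finitely many proper subspaces of
$\Q^N$. Like Corvaja and Zannier \cite{CZ}, we apply it to a space of products of linear forms. The
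use of filtrations and their slopes follows Faltings and W\"ustholz \cite{FW}.

Put
\[
\delta=\eps/n^6,\qquad B=2n^2,\qquad\eta=\delta/(4B^2),
\]
and choose $k$ so large that
\begin{equation}\label{k}
(k+1)^pe^{-\eta\delta k/8}\leq\delta/32.
\end{equation}
Suppose that the proposition fails for an infinite sequence of pairs $(a,b)$. We pass to
subsequences freely, and all limits are taken along the sequence. Put
$Q=\exp(\min_is(\alpha_i))$. By (\ref{sizelow}) we have $Q\to\infty$, and we may assume that
$t=\lim\log b/\log Q$ exists and is finite. Then
\[
\theta_j=Q^{t_j+o(1)},\qquad\text{where }t_0=0\text{ and }t_1=\dots=t_{p-1}=t.
\]

To begin with we consider a single index $i$, which we drop from the notation. Let $E=\Q(\beta)$,
$F=\Q(\beta^p)$ and $E_j=\beta^jF$, so that $E=E_0\oplus\dots\oplus E_{p-1}$. The set $\Nn$ of
embeddings of $E$ is a basis of the complex vector space $\operatorname{Hom}_\Q(E,\C)$, whose elements we call
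forms. Restriction to $F$ divides $\Nn$ into $m$ blocks of $p$ elements. Let $U$ be the space of forms
that vanish at $1$; it is spanned by the differences $\nu-\nu'$. Let $U_j\subset U$ consist of the
forms that vanish on $E_{j'}$ for all $j'\neq j$, and write
\[
U_J=\bigoplus_{j\in J}U_j,\qquad U'=U_1\oplus\dots\oplus U_{p-1}.
\]
An element $\sum c_\nu\nu$ of $U$ lies in $U_0$ if and only if $c_\nu$ is constant on each block, and it lies in
$U'$ if and only if the sum of the $c_\nu$ over each block is zero. For $j\neq0$, the space $U_j$ has a basis
consisting of one form $\sum_l\zeta^{-jl}\nu_l$ for each block $\{\nu_0,\dots,\nu_{p-1}\}$, where
$\nu_l(\beta)=\zeta^l\nu_0(\beta)$.

The Galois group $G$ of $f(X^p)$ over $\Q(\zeta)$ permutes $\Nn$, and so acts $\C$-linearly on $U$.
As $\beta$ is admissible, \emph{the nonzero $U_j$ are irreducible and pairwise non-isomorphic
representations of $G$}. Indeed, $U_0$ is the standard representation of the symmetric group on the
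blocks. The above basis vectors afford distinct nontrivial characters of the subgroup $(\Z/p\Z)^m$,
and for fixed $j$ the lines they span are permuted transitively. We call a form \emph{cyclotomic}
if its coefficients $c_\nu$ lie in $\Q(\zeta)$. For such a form $L$ we have
\begin{equation}\label{semilinear}
(\sigma L)(x)=\sigma(L(x))\qquad(\sigma\in G,\ x\in E).
\end{equation}

Write $\alpha$ as in (\ref{coord}), put $x=\sum_jx_j\in E$, and for $L\in U$ define
$L[\alpha]=\sum_j\theta_jL(x_j)$. We may assume that one of the following holds throughout the
sequence:
\[
\text{(I)}\ \ x_0\notin\Q,\text{ and we put }V=U;\qquad
\text{(II)}\ \ x_0\in\Q,\text{ and we put }V=U'.
\]
For $\nu\neq\nu'$ let $L_{\nu\nu'}$ be $\nu-\nu'$ in case (I), and its projection to $U'$ along $U_0$ in
case (II). These forms span $V$ and have rational coefficients $c_\nu$. In both cases the numbers
$L_{\nu\nu'}[\alpha]$ are the differences of the conjugates of $\alpha$; in particular
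$L_{\nu\nu'}\neq0$. Since $\Delta(\alpha)\geq1$, we may assume that the limits
\[
w(\nu,\nu')=\lim\frac{\log|L_{\nu\nu'}[\alpha]|}{\log Q}
\]
exist and lie in $[-B,2]$. Their maximum $w^*$ lies in $[1,2]$, and (\ref{exc}) gives
\begin{equation}\label{S}
S:=\sum_{\nu\neq\nu'}w(\nu,\nu')\leq(A-\eps)t.
\end{equation}
For real $v$ let $V^v$ be the span of the $L_{\nu\nu'}$ with $w(\nu,\nu')\leq v$. Every fixed
$L\in V^v$ satisfies
\begin{equation}\label{small}
|L[\alpha]|\leq Q^{v+o(1)},
\end{equation}
and so $V^v=V$ if and only if $v\geq w^*$. For a subspace $X\subset V$ we set
\[
w(X)=w^*\dim X-\int_{-B}^{w^*}\dim(X\cap V^v)\,dv.
\]

Let $J_V$ be the set of those $j$ with $0\neq U_j\subset V$. Let $\mu$ be the largest real number such
that
\[
\phi(J'):=w(U_{J'})-\sum_{j\in J'}(t_j+\mu)\dim U_j\geq0\qquad\text{for all }J'\subset J_V.
\]
From the definition of $w(\cdot)$ we get $\phi(J'\cup J'')+\phi(J'\cap J'')\leq\phi(J')+\phi(J'')$.
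Hence the sets on which $\phi$ vanishes are closed under unions. Let $J\neq\emptyset$ be the largest
of them.

\begin{lemma}\label{slope}
We have $\mu\leq-\delta$. Moreover, for each term of the sequence there is a form in $U_J$ that does not
vanish at $x$.
\end{lemma}

\begin{proof}
An automorphism of $\C$ with $\zeta\mapsto\zeta^c$, applied to the coefficients $c_\nu$, preserves
each $V^v$ and sends $U_j$ to $U_{cj}$, with indices modulo $p$. Hence $cJ=J$ for all $c$ prime to $p$.
So either $U_J\supset U'$, or $J=\{0\}$ and we are in case (I). The second assertion follows, from
$\alpha\notin F$ and from $x_0\notin\Q$ respectively.

Suppose that $\mu>-\delta$. Let $N(v)$ be the number of ordered pairs with $w(\nu,\nu')\leq v$, so
that
\[
S=n(n-1)w^*-\int_{-B}^{w^*}N(v)\,dv.
\]
We use the Hermitian product for which $\Nn$ is orthonormal. Consider the sum of the orthogonal
projections of $V$ onto the lines $\C L_{\nu\nu'}$, taken over all ordered pairs. It commutes with all
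permutations of $\Nn$ in case (I), and with all permutations that respect the system of blocks in case
(II). These groups act irreducibly on $V$, so the sum is the scalar $n(n-1)/\dim V$. Composing with the
projection onto $V^v$ and taking traces, we get
\[
N(v)\dim V\leq n(n-1)\dim V^v.
\]
If equality holds, then each $L_{\nu\nu'}$ lies in $V^v$ or in its orthogonal complement. As
$L_{\nu\nu'}+L_{\nu'\nu''}=L_{\nu\nu''}$, they all lie in the same one of these two spaces, and so $V^v$ is
$0$ or $V$. Both sides being integers not exceeding $n^3$, we conclude that
$N(v)\dim V\leq(1-n^{-3})n(n-1)\dim V^v$ for $v<w^*$. Integration gives
\begin{equation}\label{frame}
\frac{S}{n(n-1)}\geq n^{-3}w^*+(1-n^{-3})\frac{w(V)}{\dim V}.
\end{equation}
The right-hand side is at least $n^{-3}-\delta$, and so (\ref{S}) implies
\begin{equation}\label{tlow}
t\geq1/(2n^3).
\end{equation}

We claim that $S\geq At-n^2\delta$. In case (II) we have $w^*\geq w(V)/\dim V\geq t-\delta$, and the claim
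follows from (\ref{frame}). In case (I) put $r=\dim V^v$, $r'=\dim(U'\cap V^v)$ and $r_0=r-r'$. Then
$r'\leq n-m$ and $r_0\leq m-1$. The pairs counted by $N(v)$ are the oriented edges of a graph on $\Nn$
whose spanning forests have $r$ edges. Therefore
\[
N(v)\leq r(r+1)=r_0(r_0+1)+r'(2r_0+r'+1)\leq mr+(n-1)r'.
\]
Since $m\dim U+(n-1)\dim U'=n(n-1)$, integration gives
\[
S\geq m\,w(U)+(n-1)\,w(U')\geq(n+m-1)(n-m)t-n(n-1)\delta,
\]
which proves the claim. Now (\ref{S}) yields $t\leq n^2\delta/\eps=n^{-4}$, contrary to (\ref{tlow}).
\end{proof}

Put $X=U_J$ and $X^v=X\cap V^v$. Given a Hermitian product on $X$, let $\Pi^v$ be the orthogonal
projection onto $X^v$, and put
\[
H=w^*\operatorname{id}-\int_{-B}^{w^*}\Pi^v\,dv.
\]
Then $H$ is self-adjoint with eigenvalues in $[-B,B]$, and $X^v$ is the sum of its eigenspaces with
eigenvalue at most $v$. We now choose the product so that $H$ is balanced. This is an instance of the
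Kempf--Ness principle; for filtered spaces see Totaro \cite{Totaro}.

\begin{lemma}\label{metric}
There is a $G$-invariant Hermitian product on $X$, with the $U_j$ mutually orthogonal, such that
\[
\frac1{|G|}\sum_{\sigma\in G}\sigma e^{\eta H}\sigma^{-1}
\]
acts on each $U_j$, $j\in J$, as a scalar not exceeding $e^{\eta(t_j-\delta/4)}$.
\end{lemma}

\begin{proof}
The product for which $\Nn$ is orthonormal is $G$-invariant and makes the $U_j$ orthogonal. For
$\mathbf y\in\R^J$, multiply it on $U_j$ by $e^{y_j}$. Fix a basis for each of the finitely many spaces
$X^v$, let $g_v(\mathbf y)$ be its Gram determinant for the new product, and set
\[
\psi(\mathbf y)=\int_{-B}^{w^*}\log g_v(\mathbf y)\,dv-\sum_{j\in J}(w^*-t_j-\mu)\,y_j\dim U_j.
\]
With $\Pi_j$ the projection onto $U_j$, we have $\partial\log g_v/\partial y_j=\tr(\Pi_j\Pi^v)$, and thus
\begin{equation}\label{gradient}
\partial\psi/\partial y_j=(t_j+\mu)\dim U_j-\tr(\Pi_jH).
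\end{equation}

The function $\psi$ is bounded below. To see this, order $J$ so that
$y_{j_1}\leq\dots\leq y_{j_q}$, and put $J_l=\{j_1,\dots,j_l\}$. Take coordinates with respect to
orthonormal bases of the $U_j$ for $\mathbf y=0$. The matrix of a basis of $X^v$ then has a nonzero maximal
minor that uses exactly $\dim(X^v\cap U_{J_l})-\dim(X^v\cap U_{J_{l-1}})$ coordinates from $U_{j_l}$,
for each $l$. (For a basis adapted to the spaces $X^v\cap U_{J_l}$ the matrix is block triangular.)
Keeping only this minor in the Cauchy--Binet formula, and using $\phi(\emptyset)=\phi(J)=0$, we find
\[
\psi(\mathbf y)+O(1)\geq\sum_{l\leq q}y_{j_l}\bigl(\phi(J_{l-1})-\phi(J_l)\bigr)
=\sum_{l<q}(y_{j_{l+1}}-y_{j_l})\phi(J_l)\geq0.
\]

Consequently $\psi(\mathbf y)+\frac\delta2(1+|\mathbf y|^2)^{1/2}$ attains its minimum, and at that point
the gradient of $\psi$ has length at most $\delta/2$. For the corresponding product, (\ref{gradient})
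and Lemma \ref{slope} give $\tr(\Pi_jH)\leq(t_j-\delta/2)\dim U_j$. By Schur's lemma, the average in
question acts on $U_j$ as the scalar $\tr(\Pi_je^{\eta H})/\dim U_j$. As
$e^{\eta H}\leq1+\eta H+\eta^2B^2$, this scalar is at most
$1+\eta(t_j-\delta/4)\leq e^{\eta(t_j-\delta/4)}$.
\end{proof}

We now restore the index $i$ and multiply forms belonging to different $\alpha_i$. The products may
satisfy many linear relations, about which we know nothing. We show that, whatever these relations
are, nearly all the remaining forms of a suitable type are small. The estimate is a Chernoff bound for
operators, of the kind introduced by Ahlswede and Winter \cite{AW}.

\begin{proof}[Proof of Proposition \ref{propcomp}]
Let $Y=X_1\otimes\dots\otimes X_k$, regarded as a space of $\Q$-linear maps from
$\Q(\beta_1)\otimes\dots\otimes\Q(\beta_k)$ to $\C$. We give it the tensor product of the Hermitian
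products from Lemma \ref{metric}. The type of a tuple $(j_1,\dots,j_k)$ is the vector
$\kappa=(\kappa_0,\dots,\kappa_{p-1})$, where $\kappa_j$ is the number of $i$ with $j_i=j$. There are at
most $(k+1)^p$ types. We have an orthogonal decomposition $Y=\bigoplus_\kappa Y_\kappa$, where $Y_\kappa$ is
the sum of the spaces $U_{1,j_1}\otimes\dots\otimes U_{k,j_k}\subset Y$ of type $\kappa$. Put
$\theta^\kappa=\prod_j\theta_j^{\kappa_j}$ and $t(\kappa)=\sum_j\kappa_jt_j$. Let $\mathbf x$ be the tensor
product of the $k$ elements $x\in\Q(\beta_i)$ attached to the $\alpha_i$, and extend
$(L_1\otimes\dots\otimes L_k)[\boldsymbol\alpha]=\prod_iL_i[\alpha_i]$ linearly to $Y$. Then
\begin{equation}\label{eliminate}
L[\boldsymbol\alpha]=\theta^\kappa L(\mathbf x)\qquad(L\in Y_\kappa).
\end{equation}

Each $Y_\kappa$ is spanned by $\Q$-valued forms. Let $R_\kappa$ be the complex span of those $\Q$-valued
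forms in $Y_\kappa$ that vanish at $\mathbf x$ for all terms of the sequence, and put
$R=\bigoplus_\kappa R_\kappa$ and $N_\kappa=\dim(Y_\kappa/R_\kappa)$. We pass to a subsequence for which
$\dim R$ is maximal. Then
\begin{equation}\label{nondeg}
\text{a $\Q$-valued form in $Y_\kappa\setminus R_\kappa$ vanishes at $\mathbf x$ only finitely often.}
\end{equation}
By Lemma \ref{slope} we have $R\neq Y$. Choose a type $\kappa$ for which $N_\kappa e^{\eta t(\kappa)}$ is
maximal, and put
\[
N=N_\kappa\geq1,\qquad v=t(\kappa)-\delta k/8.
\]

Let $\mathbf H$ be the sum of the operators $H_i$, each acting on its own factor of $Y$. Let $Y^v$ be the sum
of the eigenspaces of $\mathbf H$ with eigenvalue at most $v$. Equivalently, $Y^v$ is the sum of the spaces
$X_1^{v_1}\otimes\dots\otimes X_k^{v_k}$ with $\sum_iv_i\leq v$. We claim that the codimension $c$ of
$R+Y^v$ in $Y$ satisfies
\begin{equation}\label{codim}
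c\leq\delta N/32.
\end{equation}
The group $\mathbf G=G_1\times\dots\times G_k$ acts linearly and unitarily on $Y$. Let
$\sigma\in\mathbf G$. As the $\beta_i$ are independent, all components of $\sigma$ are induced by a single
automorphism $\tilde\sigma$ of $\C$. The semilinear bijection $L\mapsto\tilde\sigma\circ L$ of $Y$ preserves
$R$. Each $X_i^{v_i}$ is spanned by cyclotomic forms, so by (\ref{semilinear}) this bijection maps $Y^v$
onto $\sigma Y^v$. Hence $R+\sigma Y^v$ also has codimension $c$. Its orthogonal complement lies in
$R^\perp$, and each unit vector $L$ in it satisfies
$\langle\sigma e^{\eta\mathbf H}\sigma^{-1}L,L\rangle\geq e^{\eta v}$. With $\Pi$ the orthogonal projection
onto $R^\perp$, it follows that
\[
c\,e^{\eta v}\leq\tr(\Pi\,\sigma e^{\eta\mathbf H}\sigma^{-1}).
\]
Now average over $\sigma\in\mathbf G$. The average of $\sigma e^{\eta\mathbf H}\sigma^{-1}$ is the tensor
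product of the $k$ averages in Lemma \ref{metric}, and $R^\perp$ is the direct sum of its intersections with
the spaces $Y_{\kappa'}$. Therefore
\[
c\,e^{\eta v}\leq\sum_{\kappa'}N_{\kappa'}e^{\eta(t(\kappa')-\delta k/4)}
\leq(k+1)^pNe^{\eta(t(\kappa)-\delta k/4)},
\]
and (\ref{codim}) follows from (\ref{k}).

Choose $\Q$-valued forms $Z_1,\dots,Z_N\in Y_\kappa$ that give a basis of $Y_\kappa/R_\kappa$. By
(\ref{coord}) we can scale them so that $\mathbf z=(Z_1(\mathbf x),\dots,Z_N(\mathbf x))$ always lies in
$\Z^N$. By (\ref{small}) and (\ref{eliminate}) we have $\max_l|z_l|\leq Q^{2k+o(1)}$. Furthermore
$L[\boldsymbol\alpha]=0$ for $L\in R$, and hence every fixed $L\in Y_\kappa\cap(R+Y^v)$ satisfies
\[
|L(\mathbf x)|\leq Q^{v-t(\kappa)+o(1)}=Q^{-\delta k/8+o(1)}.
\]
The space $Y_\kappa\cap(R+Y^v)$ contains $R_\kappa$, has codimension at most $c$ in $Y_\kappa$, and is spanned
by forms with algebraic values. So there are linearly independent linear forms
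$\Lambda_1,\dots,\Lambda_N$ in $N$ variables, with algebraic coefficients, such that
\[
\prod_l|\Lambda_l(\mathbf z)|\leq Q^{-(N-c)\delta k/8+2kc+o(1)}\leq Q^{-N\delta k/32}
\]
for all but finitely many terms of the sequence. By (\ref{nondeg}) we may assume $\mathbf z\neq0$, and
the Subspace Theorem places infinitely many terms in one proper subspace of $\Q^N$. This contradicts
(\ref{nondeg}).
\end{proof}

\section{Existence and density results}\label{density}

Together, Lemma \ref{roth} and Proposition \ref{propcomp} remove all conditions on the sizes.

\begin{corollary}\label{cor}
Let $\gamma<\gamma_n$. There is an integer $k^*=k^*(n,\gamma)$ with the following property. Let
$\beta_1,\dots,\beta_{k^*}$ be independent, and let $C\geq1$. Then, for all but finitely many
$(a,b)\in\Pp(C)$, at least one of the fields $K=K(\beta_i;a,b)$ satisfies
\[
I(K)>|\Delta_K|^\gamma.
\]
\end{corollary}

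\begin{proof}
Put $\eps=\min\{1,\gamma_n-\gamma\}$, and let $k$ be as in Proposition \ref{propcomp}. Choose $l$ so large
that
\begin{equation}\label{l}
(p-1)(p^mm!)^lp^l\leq\tfrac12\exp\bigl(l^2/(200n^6)\bigr).
\end{equation}
Let $\Gamma=\Gamma(n,l^2)$ be as in Lemma \ref{roth}, take a positive integer $g$ with $2^g\geq n^3\Gamma$,
and set $k^*=lgk+1$.

Suppose that the conclusion fails for infinitely many $(a,b)\in\Pp(C)$. By Lemma \ref{basis} we have
$|\Delta_K|\asymp b^{2(n-m)}$, and $2(n-m)(2\gamma_n+1)=A$. So if $b$ is large, (\ref{index}) shows that each
$K(\beta_i;a,b)$ has an exceptional generator $\alpha_i$. After renumbering and passing to a
subsequence, we have $s(\alpha_1)\leq\dots\leq s(\alpha_{k^*})$. By Proposition \ref{propcomp} we may also
assume that $s(\alpha_{i+k})\geq2s(\alpha_i)$ whenever $i+k\leq k^*$. Put $i_r=1+rgk$. Then
\[
s(\alpha_{i_r})\geq n^3\Gamma s(\alpha_{i_{r-1}})\qquad(1\leq r\leq l),
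\]
while (\ref{exc}) and (\ref{sizelow}) give $\log(2\Delta(\alpha_i))\leq n^2\log b\leq n^3s(\alpha_1)$ for
all $i$. Thus $\alpha_{i_1},\dots,\alpha_{i_l}$ satisfy the inequalities (\ref{gaps}).

By (\ref{sizelow}) the sizes tend to infinity with $b$. So we can choose $l$ pairs $(a,b)$, each much
larger than the one before, such that the resulting $l^2$ algebraic integers still satisfy (\ref{gaps}).
Their conjugates lie in the field generated by $\Omega_{i_1},\dots,\Omega_{i_l}$ and the $l$ numbers
$(a/b)^{1/p}$. The degree of this field is at most the left-hand side of (\ref{l}), which contradicts
Lemma \ref{roth}.
\end{proof}

The set $\Pp(2)$ is infinite, since it contains all pairs of consecutive primes, and the discriminants of
the fields $K(\beta_i;a,b)$ tend to infinity in modulus with $b$. Hence Corollary \ref{cor} implies the second
assertion of Theorem \ref{th1}.

It remains to prove Theorem \ref{th2}. Here $n=p$ and $\gamma_n=(p-2)/4$, and for a prime $q$ we have
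$K(q^{1/p};a,b)=\Q((qa/b)^{1/p})$. Let $\Bb(T)$ be the set of $(a,b)\in\Pp$ with $a,b\leq T$ for which the
asserted inequality fails. Fix $P\geq2$, let $\omega_P(a)$ be the number of primes $q\leq P$ that divide
$a$, and put $\Sigma=\sum_{q\leq P}1/q$. Then
\[
\sum_{(a,b)\in\Bb(T)}\omega_P(a)\leq
\sum_{\substack{(a',b)\in\Pp\\ a',b\leq T}}|\{q\leq P\text{ prime};\ (qa',b)\in\Bb(T)\}|.
\]
At most $2T^2/P$ of the pairs $(a',b)$ lie outside $\Pp(P)$, and each of them contributes at most $P$. We
apply Corollary \ref{cor} to the $p$-th roots of every set of $k^*$ primes up to $P$. It shows that all but
finitely many pairs in $\Pp(P)$ contribute less than $k^*$. So the sum is at most
$(k^*+2)T^2+O_P(1)$. On the other hand, the periodic function $\omega_P$ has mean $\Sigma$ and variance at
most $\Sigma$. By Chebyshev's inequality, at most $4T/\Sigma+O_P(1)$ integers $a\leq T$ have
$\omega_P(a)\leq\Sigma/2$. It follows that
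\[
\limsup_{T\to\infty}\frac{|\Bb(T)|}{T^2}\leq\frac{2k^*+8}{\Sigma}.
\]
As $k^*$ does not depend on $P$, and $\Sigma\to\infty$ with $P$, Theorem \ref{th2} follows.

\section{Limit points}\label{limit}

Now let $n\geq3$ be arbitrary, and consider the quotients $\log I(K)/\log|\Delta_K|$ for the fields $K$
of degree $n$. Their smallest limit point is $0$, because infinitely many of these fields have a power
integral basis (see, e.g., \cite{BSW}). The largest one is
\[
\limsup_{[K:\Q]=n}\frac{\log I(K)}{\log|\Delta_K|}=
\begin{cases}
(n-2)/2&\text{if $n$ is even},\\
(n+n/p-3)/4&\text{if $n$ is odd}.
\end{cases}
\]
The second line is Theorem \ref{th1}. For completeness we recall why the first line, known from
\cite{TW}, holds. The proof of (\ref{lambda}) did not use the parity of $n$, and taking $x=0$ in Section
\ref{upper} gives (\ref{old}). For the lower bound, fix a totally real field $F$ of degree $n/2$ and a
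rational prime that splits completely in $F$. Let $g\in\Oo_F$ be totally positive, with odd valuation at
exactly one of the primes above it. Then $gy^2$ generates $F$ for every $y\in F^\times$. For a large prime
$q$, the field $K=F(\sqrt{-qg})$ has $|\Delta_K|\asymp q^{n/2}$. If $\alpha=x+y\sqrt{-qg}$, with $x,y\in F$, is an
integral generator of $K$, then $z=4gy^2$ is an integral generator of $F$. The conjugates of $\alpha$ have
the distinct imaginary parts $\pm\frac12\sqrt{q\,\tau(z)}$, where $\tau$ runs over the embeddings of $F$.
Hence $\Delta(\alpha)\geq(q/4)^{n(n-1)/2}\gg|\Delta_K|^{n-1}$.

So for even $n$ the upper bound is attained up to a constant factor. We do not know whether this is also
true for odd $n$. Nor does our method decide whether almost all cubic fields, ordered by discriminant,
have minimal index $|\Delta_K|^{1/4-o(1)}$.

\end{document}
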